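\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\delta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dw}{\mathrm{d}_w}
\newcommand{\G}{\mathcal{G}_w^{\nu}}
\newcommand{\Cu}{\mathcal{C}_w^{\nu}}
\newcommand{\Dv}{\mathcal{D}_w^{\nu}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal half-ball exterior calculus on bounded domains]{Nonlocal half-ball exterior calculus on bounded domains: de Rham theorem and its applications}
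\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We build an exterior calculus for the nonlocal half-ball gradient, curl and divergence on bounded Lipschitz domains. The usual volume constraint is unsuitable for this purpose: it produces infinite-dimensional cohomology, and for integrable kernels the Poincar\'e inequality for the curl fails. We give boundary conditions under which the unmodified operators form a closed complex whose cohomology has the dimensions given by the Betti numbers of the domain. Poincar\'e inequalities hold in every degree and in every $L^p$, $1<p<\infty$, with constants independent of the kernel and of its horizon $\del$. The kernel may be any nonnegative radial function with bounded support and finite first moment. The solution operators of the complex and of its finite element subcomplexes converge in norm to the local ones, with error $O((\del+h)^{1/2})$ and no relation between $\del$ and the mesh size $h$. Applications are given to Helmholtz decomposition, Maxwell eigenvalues, the Stokes system and a Poincar\'e inequality of Neumann type.
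\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Peridynamics \cite{Silling} and related continuum models replace derivatives by integrals over a neighborhood of finite radius $\del$, the horizon. Nonlocal vector calculus \cite{DGLZ} supplies the corresponding gradient, curl and divergence. In the local theory these three operators form the de Rham complex. On a bounded domain that complex has closed ranges, and its cohomology records the topology. These facts underlie the analysis of the Maxwell and Stokes equations and of their discretizations \cite{AFW}.

Nonlocal complexes with the expected cohomology are known when $k$-forms are replaced by functions of $k+1$ points \cite{BSSS,HK}. Less is known for one-point operators, which act on ordinary fields. With a full ball of interaction they can be unstable unless the kernel is singular \cite{DT}. Lee and Du \cite{LD} removed this restriction on periodic cells by integrating over a half-ball. Han and Tian \cite{HT} passed to bounded domains and proved an $L^2$ Poincar\'e inequality for the half-ball gradient. Han, Mengesha and Tian \cite{HMT} then obtained compactness and uniform Poincar\'e inequalities along sequences of kernels. Helmholtz decompositions for one-point operators are given in \cite{BCFR,DGMS,HT,LD}. The one in \cite{HT} splits functionals on the energy space and has no topological component. The paper \cite{HT} ends by asking for a nonlocal exterior calculus that links the local theory with the discrete ones. It also asks about $L^p$ estimates, Neumann conditions, and the dependence of the constants on the kernel.

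In this work we construct such a calculus for all half-ball operators of finite horizon. We first show that the familiar boundary condition, vanishing outside the domain $\Om$, cannot be used in all degrees (Theorem \ref{thm:obstruction}). In fact, no complex of compactly supported forms that contains all test forms in some ball has finite-dimensional cohomology. One of these two properties has to be relaxed, and we show that it suffices to relax either of them by an error of order $e^{-cr/\del}$ at distance $r$ from the boundary. This gives two complexes. The first consists of forms supported within $O(\del)$ of $\Om$, and it begins with the energy space of \cite{HT}. The second contains all forms supported in the interior, and it is defined by a volume constraint on local averages.

The main result is a de Rham theorem for both complexes (Theorem \ref{thm:deRham}). Their cohomology in degree $k$ has dimension $b_{n-k}(\Om)$, and every exact form has a potential whose full nonlocal gradient is controlled in $L^p$. The constants depend only on $\Om$ and $p$. No smoothness, monotonicity or singularity is required of the kernel, and the horizon need not be small. The link with the local and discrete theories is made in Theorems \ref{thm:proj} and \ref{thm:limit}. The first complex has finite element subcomplexes with uniformly bounded cochain projections, and all solution operators converge in norm. In particular, the discretizations are asymptotically compatible in the sense of \cite{TD}.

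The key step is a factorization $\G=A\nabla$ of the half-ball gradient, where $A$ is an invertible matrix convolution of horizon $4\del$ (Theorem \ref{thm:factor}). The exterior powers of $A$ carry the de Rham complex, in a scale of spaces whose smoothness changes with the degree, onto the half-ball complex. For full-ball gradients with suitable singular kernels, a factorization with a scalar $A$ is well known \cite{BCM,BMS,CKS}, and conjugation by fractional integrals is used in \cite{JH}. A half-ball gradient is not a classical gradient, so no scalar factor exists in our case. Our construction exploits the sign of the real part of the symbol, as \cite{LD,HT} do. We also borrow the treatment of rough multipliers from \cite{DR,Hor}, regularizing homotopies from \cite{CM,EG}, and smoothed projections from \cite{CW}.

{\it Outline of the paper}.
Section \ref{sec:operators} introduces the nonlocal exterior derivative and proves the two obstructions. The factorization is established in Section \ref{sec:factor}. It is used in Section \ref{sec:spaces} to define the function spaces and in Section \ref{sec:deRham} to prove the de Rham theorem. Section \ref{sec:limit} treats finite elements and the local limit. Applications follow in Section \ref{sec:applications}, and Section \ref{sec:conclusion} lists what remains open. Two technical lemmas are proved in the appendix.

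\section{Nonlocal half-ball exterior derivative}\label{sec:operators}

Let $n\ge2$, let $\nu\in\R^n$ be a unit vector, and let $0<\del\le1$. The bound on $\del$ only fixes the unit of length. Our sole assumption on the measurable kernel $w$ is
\begin{equation}\label{eq:kernel}
w\ge0\ \text{is radial},\qquad \supp w\subset\overline{B_\del},\qquad \int_{\R^n}|z|\,w(z)\,dz=2n .
\end{equation}
The last condition is a normalization.

We fix $1<p<\infty$ and write $\|\cdot\|$ for the norm of $L^p(\R^n)$. Except in Theorem \ref{thm:obstruction}, $\Om$ is a bounded domain that lies locally above a Lipschitz graph, and \emph{the constants $C,c>0$ depend only on $n$, $p$ and $\Om$}. We put
\[
\Om_r=\{x:\dist(x,\Om)<r\},\qquad \Om_{-r}=\{x:\dist(x,\R^n\setminus\Om)>r\}.
\]
Elements of $L^p(\Om)$ are extended by zero. The exterior algebra of $\R^n$ is $\Lambda=\bigoplus_k\Lambda^k$. For complex vectors, $a\cdot b$ is bilinear and $(a\otimes b)v=(b\cdot v)a$.

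\subsection{Definitions}

\begin{defn}
For a smooth function $u$, respectively a smooth $k$-form $u$, set
\begin{align*}
\G u(x)&=\int_{z\cdot\nu>0}\frac z{|z|}\,(u(x+z)-u(x))\,w(z)\,dz,\\
\dw u(x)&=\int_{z\cdot\nu>0}\frac z{|z|}\wedge(u(x+z)-u(x))\,w(z)\,dz .
\end{align*}
We call $\dw$ the \textbf{nonlocal half-ball exterior derivative}. On forms, $\G$ acts componentwise.
\end{defn}

Both operators are convolutions with compactly supported distributions, so they act on all distributions. For $n=3$, the operator $\dw$ is the gradient $\G$, the curl $\Cu$ and the divergence $\Dv$ of \cite{HT} in degrees $0,1,2$.

We use $\hat u(\xi)=\int e^{-i\xi\cdot x}u\,dx$ and identify a convolution operator with its symbol. It has \emph{horizon} $r$ if its kernel is supported in $\overline{B_r}$. Horizons add under composition.

\subsection{Fourier symbols}
Let $\mathbb S_\nu=\{\theta:|\theta|=1,\ \theta\cdot\nu>0\}$. Let $\mu$ be the image of $(2n)^{-1}|z|w(z)\,dz$ under $z\mapsto|z|$. It is a probability measure on $(0,\del]$. The symbol of $\G$ is
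\begin{equation}\label{eq:lambda}
\lambda(\xi)=\int\frac{\sigma(r\xi)-\sigma(0)}{r}\,d\mu(r),\qquad
\sigma(\xi)=n\fint_{\mathbb S_\nu}\theta\, e^{i\xi\cdot\theta}\,d\theta .
\end{equation}
The symbol of $\dw$ is $\lambda\wedge$, so $\dw\dw=0$. Note that $n\fint_{\mathbb S_\nu}\theta\otimes\theta\,d\theta=I$.

Write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\xi^\circ=\xi/|\xi|$. A \emph{weight} is a smooth positive radial function $\omega$ with $|\partial^\alpha\omega|\le C_\alpha\jb\xi^{-|\alpha|}\omega$ for all $\alpha$. Products and reciprocals of weights are weights. For every weight used below, the $C_\alpha$ depend only on $n$ and $\alpha$. Integrating $\nabla\log\omega$ along a segment gives
\begin{equation}\label{eq:temperate}
\omega(\xi+\eta)\le C\jb\eta^{C}\omega(\xi).
\end{equation}

Fix a real radial $\rho\in C_c^\infty(B_{1/2})$ with $\int\rho=1$, and let $\phi=\hat\rho^{\,2}\ge0$. By \eqref{eq:temperate}, $\omega*\phi$ is a weight comparable to $\omega$, and it has horizon $1$. Let $\gamma$ be the multiple of $\jb\cdot^{-1}*\phi$ with $\gamma(0)=1$, and define
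\[
Q(\xi)=\int\gamma(r\xi)\,d\mu(r).
\]
Then $Q$ is a weight of horizon $\del$, and
\begin{equation}\label{eq:Q}
c\jb{\del\xi}^{-1}\le Q(\xi)\le C,\qquad |\xi|\,Q(\xi)\simeq\int\min(|\xi|,r^{-1})\,d\mu(r).
\end{equation}

\begin{lem}\label{lem:symbol}
We have $|\sigma(\xi)|\le C\jb\xi^{-1/2}$ and $|\lambda|\simeq|\xi|Q$. Moreover, there is $\beta_0=\beta_0(n)$ such that
\begin{equation}\label{eq:sector}
\xi^\circ\cdot\Im\lambda(\xi)-\beta\,\nu\cdot\Re\lambda(\xi)\ge c\,|\xi|\,Q(\xi)
\end{equation}
if $\beta\ge\beta_0$, and also if $\beta\ge0$ and $\del|\xi|\le1$.
\end{lem}

\begin{proof}
Write $\theta=\xi^\circ\cos t+\theta'\sin t$ with $\theta'\perp\xi$. For fixed $\theta'$, the set of $t\in(0,\pi)$ with $\theta\in\mathbb S_\nu$ is an interval. Van der Corput's lemma for the phase $|\xi|\cos t$ gives the decay of $\sigma$.

Let $g=\sigma-\sigma(0)$, so that $|g|\le C\min(1,|\xi|)$. The function
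\[
-\nu\cdot\Re g(\xi)=n\fint_{\mathbb S_\nu}(\nu\cdot\theta)(1-\cos(\xi\cdot\theta))\,d\theta
\]
is continuous, is positive for $\xi\ne0$, and has a positive limit at infinity. Hence it is at least $c$ for $|\xi|\ge1$. Also $\xi^\circ\cdot\Im g\ge-n$ everywhere. For $|\xi|\le1$ we have $\xi^\circ\cdot\Im g\ge|\xi|/2$, since $t\sin t\ge t^2/2$ on $[-1,1]$. Thus
\[
\xi^\circ\cdot\Im g-\beta\,\nu\cdot\Re g\ge\tfrac12\min(1,|\xi|)
\]
if $\beta$ is large, and also if $\beta\ge0$ and $|\xi|\le1$. Inserting these bounds in \eqref{eq:lambda} and using \eqref{eq:Q} proves the lemma.
\end{proof}

\subsection{Failure of the usual volume constraint}
The scalar Poincar\'e inequality of \cite{HT} concerns functions that vanish outside $\Om$. The next theorem shows that this condition does not extend to the whole complex. For truncated fractional gradients, nonconstant functions with zero nonlocal gradient, a phenomenon related to part (1), are studied in \cite{KS}.

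\begin{thm}\label{thm:obstruction}
Let $w$ satisfy \eqref{eq:kernel}, and let $\Om$ be a nonempty bounded open set.
\begin{enumerate}
\item The forms in $C_c^\infty(\Om;\Lambda^n)$ that equal $\dw a$ for some compactly supported distribution $a$ make up a subspace of infinite codimension.
\item Let $w\in L^1$ and $p=2$, and let $N=\{u\in L^2(\Om;\Lambda^1):\dw u=0\text{ in }\R^n\}$. There are $u_j\in L^2(\Om;\Lambda^1)$ with
\[
\|u_j\|=1,\qquad \|\dw u_j\|\to0,\qquad \dist(u_j,N)\to1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $\nu=e_1$ and write $x=(x_1,x')$.

(1) By symmetry, $\lambda(\zeta\nu)=\lambda_1(\zeta\nu)\nu$ for $\zeta\in\mathbb C$. The function $\zeta\mapsto\lambda_1(\zeta\nu)$ is entire of exponential type and polynomially bounded on $\R$. If it had finitely many zeros, Hadamard's theorem would make it the transform of a distribution supported at one point. But away from the origin, that distribution is a nonzero locally integrable function. So there are infinitely many zeros $\zeta_j$. The functionals $u\mapsto\hat u(\zeta_j\nu)$ vanish on every $\dw a$, and they are linearly independent on $C_c^\infty(\Om;\Lambda^n)$.

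(2) Here constants may depend on $w$. Let $u\in N$. Then $\lambda\wedge\hat u=0$, so $\hat u=\lambda\hat\varphi$ for a scalar $\hat\varphi$. Since $\lambda=i\xi+O(|\xi|^2)$ and $n\ge2$, we have $\hat u(0)=0$. Hence $|\hat u|\le C|\xi|\|u\|$. As $|\lambda|\ge c\min(1,|\xi|)$, it follows that
\[
u=\G\varphi,\qquad \|\varphi\|\le C\|u\|.
\]
Let $a=\inf_\Om x_1$ and $R=\max\{|z|:z\in\supp w\}$. We claim that $\varphi=0$ for $x_1<a+R$.

Put $\Phi(z)=\int_{|z|}^\infty w(re_1)\,dr$. Then $\Phi\in W^{1,1}$, $\Phi>0$ on $B_R$, and $\nabla\Phi=-wz/|z|$. Integration by parts over $\{z_1>0\}$ gives
\[
\lambda(\xi)=i\xi\int_{z_1>0}\Phi\, e^{i\xi\cdot z}\,dz-g(\xi')\,\nu,\qquad
g(\xi')=\int\Phi(0,z')(1-\cos(\xi'\cdot z'))\,dz' .
\]
Note that $g(\xi')>0$ for $\xi'\ne0$. Denote the Fourier transform in $x'$ by a tilde, and write $u=(u_1,u')$. Then
\begin{gather*}
i\xi'g(\xi')\,\tilde\varphi=\partial_1\tilde u'-i\xi'\tilde u_1,\\
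\tilde u'(x_1,\xi')=i\xi'\int_0^R\tilde\Phi(t,\xi')\,\tilde\varphi(x_1+t,\xi')\,dt .
\end{gather*}
By the first identity, $\tilde\varphi(\cdot,\xi')$ has compact support for a.e.\ $\xi'$. In the second, $\tilde\Phi(t,\xi')>0$ for $t<R$ close to $R$, and the left side vanishes for $x_1<a$. By Titchmarsh's theorem, the left endpoints of compact supports add under convolution. This proves the claim.

Now $\G=\mathcal K-c_w\nu$, where $c_w>0$ and $\mathcal K$ is convolution with an integrable function. Both $\mathcal K$ and $\nu\cdot\mathcal K^*$ are compact from $L^2(\Om)$ to $L^2(\R^n)$. Let $\varphi_j$ be orthonormal in $L^2(\Om\cap\{x_1<a+R\})$, and put $u_j=\varphi_j\nu$. Then $\dw u_j=\mathcal K\varphi_j\wedge\nu\to0$. For $u=\G\varphi\in N$, the claim gives $(\varphi_j,\varphi)=0$, so
\[
|(u_j,u)|=|(\nu\cdot\mathcal K^*\varphi_j,\varphi)|\le C\|\nu\cdot\mathcal K^*\varphi_j\|\,\|u\| .
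\]
The factor in front of $\|u\|$ tends to zero, and hence $\dist(u_j,N)\to1$.
\end{proof}

\section{Factorization of the half-ball gradient}\label{sec:factor}

The result of this section is the following theorem, on which the rest of the paper is built. We write $\|\cdot\|_{M_p}$ for the norm of a Fourier multiplier on $L^p$.

\begin{thm}[Factorization]\label{thm:factor}
There is a convolution operator $A$ of horizon $4\del$, with real $n\times n$ matrix kernel, that has the following properties.
\begin{enumerate}
\item $\G=A\nabla$, that is, $\lambda(\xi)=A(\xi)\,i\xi$.
\item $|A|\le CQ$, $|A^{-1}|\le C/Q$ and $|A(\xi)-I|\le C\del|\xi|$.
\item $\|A/Q\|_{M_p}+\|QA^{-1}\|_{M_p}\le C$.
\item There are scalar convolution operators $E$ and $F_j$, $j\ge1$, such that $F_j$ has horizon $(10j-4)n\del$ and
\[
I-E^j=F_j\det A,\qquad \|E^j\|_{M_p}\le Ce^{-cj}.
\]
\end{enumerate}
The operator $A$ is given by \eqref{eq:A} and does not depend on $p$ or $\Om$.
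\end{thm}

The statement is invariant under dilations, so we take $\del=1$ in this section.

Since $\lambda$ can oscillate, $A/Q$ need not satisfy Mikhlin's condition. We use instead a class that is close to it. Put
\[
\|a\|_{\mathrm{Mik}}=\max_{|\alpha|\le n}\ \sup_{\xi\ne0}|\xi|^{|\alpha|}|\partial^\alpha a(\xi)|.
\]
A symbol $a$, depending on $w$ and $\nu$, is called \emph{tame} if for every $\epsilon>0$ it splits as $a'+a''$ with $\|a''\|_{M_p}\le\epsilon$ and $\|a'\|_{\mathrm{Mik}}\le C(n,p,\epsilon)$. By Mikhlin's theorem, tame symbols are uniformly bounded in $M_p$. Therefore sums, products and complex conjugates of tame symbols are tame. The following lemma is proved in the appendix.

\begin{lem}\label{lem:tame}
The components of $\lambda/(|\xi|Q)$ are tame.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
\textbf{Step I: construction.} Set
\begin{gather*}
M(\xi)=n\int\fint_{\mathbb S_\nu}\int_0^1\theta\otimes\theta\,e^{itr\xi\cdot\theta}\,dt\,d\theta\,d\mu(r),\\
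A_0=\phi M-i\,\frac{1-\phi}{|\xi|^2}\,\lambda\otimes\xi .
\end{gather*}
Then $M\,i\xi=\lambda$, and hence $A_0\,i\xi=\lambda$. We have $M(0)=I$, and all derivatives of $M$ are bounded. With Lemma \ref{lem:symbol} this gives $|A_0|\le CQ$ and $|A_0-I|\le C|\xi|$. The symbol $(1-\phi)/|\xi|^2$ belongs to $\Gamma-\Gamma*\rho*\rho$, where $\Gamma$ is the Newtonian kernel. This function vanishes outside $B_1$ by the mean value property. So $A_0$ has horizon $2$.

We now add a term that annihilates $\xi$. Fix $\beta=\beta(n)$ so that $\beta\gamma(\xi)|\xi|\ge\beta_0$ for $|\xi|\ge1$. Define
\begin{equation}\label{eq:A}
\begin{gathered}
m=\gamma^2\xi-i\beta\gamma^3|\xi|^2\nu,\qquad b=(m\cdot\xi)I-\xi\otimes m,\\
A=A_0+\tau Q\,b,
\end{gathered}
\end{equation}
where $\tau=\tau(n)>0$ is chosen below. The symbol $b$ has horizon $3$, has bounded Mikhlin norm, and is $O(|\xi|^2)$ at the origin. Also $b\,\xi=0$ and $A(-\xi)=\overline{A(\xi)}$. This proves everything in (1) and (2) except the bound on $A^{-1}$.

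\textbf{Step II: invertibility.} Write $m=\gamma^2|\xi|\,\ell$ with $\ell=\xi^\circ-i\beta\gamma|\xi|\nu$. Then $|\ell|\le C$ and $\Re(\ell\cdot\xi^\circ)=1$. By \eqref{eq:sector},
\begin{equation}\label{eq:diag}
\Re(\ell\cdot A_0\xi^\circ)=|\xi|^{-1}\big(\xi^\circ\cdot\Im\lambda-\beta\gamma|\xi|\,\nu\cdot\Re\lambda\big)\ge cQ .
\end{equation}
Split $v\in\mathbb C^n$ as $v=t\xi^\circ+v'$ with $\ell\cdot v'=0$. Then
\[
|t|+|v'|\simeq|v|,\qquad bv=(m\cdot\xi)v',\qquad \Re(m\cdot\xi)=\gamma^2|\xi|^2 .
\]
It follows that $|(I+\tau Qb)v|\ge c|v|$, with $c$ independent of $\tau$. Since $|A_0-I|\le C|\xi|$, there is $\epsilon_0>0$, also independent of $\tau$, such that $|Av|\ge c|v|/2$ for $|\xi|\le\epsilon_0$.

For $|\xi|\ge\epsilon_0$ we use $\ell\cdot Av=\ell\cdot A_0v$ and \eqref{eq:diag} to get
\[
Q|t|\le C|Av|+CQ|v'| .
\]
On this range $\gamma^2|\xi|^2\ge c$, so
\[
c\,\tau Q|v'|\le|Av|+CQ(|t|+|v'|)\le C|Av|+CQ|v'| .
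\]
The constants do not depend on $\tau$. For large $\tau$ the last term is absorbed, and we obtain $Q|v|\le C|Av|$. This proves (2).

\textbf{Step III: $L^p$ bounds and locality of the inverse.} We have
\[
\frac AQ=\frac{\phi M}{Q}+\tau b-i\,\frac{\lambda}{|\xi|Q}\otimes(1-\phi)\xi^\circ .
\]
By Lemma \ref{lem:tame}, the entries of $A/Q$ are tame. Let $P=Q^{-1}*\phi$ and
\[
f=P^n\det A=(PQ)^n\det(A/Q).
\]
Then $f$ is tame, $|f|\simeq1$, and $f$ has horizon $5n$. Choose $c_0>0$ and $0<\epsilon\le1/4$, depending only on $n$, so that $E=1-c_0|f|^2$ takes values in $[0,1-3\epsilon]$.

Split $E=E'+E''$ with $\|E''\|_{M_p}\le\epsilon$ and $\|E'\|_{\mathrm{Mik}}\le C$. Then $|E'|\le1-2\epsilon$. A derivative of order at most $n$ falls on at most $n$ factors of a power of $E'$. Hence $\|(E')^l\|_{\mathrm{Mik}}\le C(1+l)^n(1-2\epsilon)^l$. The binomial formula now gives
\[
\|E^j\|_{M_p}\le C(1+j)^n\sum_{l=0}^j\binom jl(1-2\epsilon)^l\epsilon^{j-l}=C(1+j)^n(1-\epsilon)^j .
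\]
So (4) holds with $F_j=c_0P^n\bar f\sum_{l<j}E^l$. Finally, $1/f=c_0\bar f\sum_{l\ge0}E^l$ is bounded in $M_p$, and Cramer's rule gives (3).
\end{proof}

\section{Nonlocal Sobolev-type spaces of forms}\label{sec:spaces}

\subsection{Definitions and properties}
For a weight $\omega$, let $H^\omega$ be the space of tempered distributions with $\|v\|_\omega:=\|\omega(D)v\|<\infty$. We use two facts about these spaces. First, if $\omega_1\le L\omega_2$, then $\|v\|_{\omega_1}\le CL\|v\|_{\omega_2}$ by Mikhlin's theorem. Second, multiplication by $\chi\in C_c^\infty$ is bounded on $H^\omega$. Indeed,
\[
\omega(D)\,\chi\,\omega(D)^{-1}=(2\pi)^{-n}\int\hat\chi(\eta)\,e^{i\eta\cdot x}\,\frac{\omega(D+\eta)}{\omega(D)}\,d\eta ,
\]
and by \eqref{eq:temperate} the Mikhlin norm of the quotient grows at most polynomially in $\eta$.

Let $\Lambda^kA$ be the $k$-th exterior power of $A$. Its entries are the minors of order $k$. We treat two choices of operators and weights at once:
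\[
\begin{array}{lll}
\text{type I:}&T_k=\Lambda^kA,&\omega_k=Q^k,\\[2pt]
\text{type II:}&T_k=(\det A)^{-1}\Lambda^kA,&\omega_k=Q^{k-n}.
\end{array}
\]
The symbols $T_k^{\pm1}$ are smooth, and each of their derivatives has polynomial growth. So they act on tempered distributions. Since $(\Lambda^{k+1}A)(i\xi\wedge v)=\lambda\wedge(\Lambda^kA)v$, Theorem \ref{thm:factor} gives
\begin{equation}\label{eq:intertwine}
\dw T_k=T_{k+1}\dd,\qquad \|T_kv\|\simeq\|v\|_{\omega_k}.
\end{equation}
In type I, $T_k$ has horizon $4k\del$ and $T_0=I$. In type II, the entries of $T_k^{-1}$ are signed minors of order $n-k$, so $T_k^{-1}$ has horizon $4(n-k)\del$ and $T_n=I$. We write $T$ when the degree is clear.

\begin{defn}\label{def:spaces}
For either type, let
\begin{align*}
W^k&=\{u\in L^p(\R^n;\Lambda^k):\ T_k^{-1}u=0\text{ in }\R^n\setminus\overline\Om\},\\
V^k&=\{u\in W^k:\ \dw u\in L^p\}.
\end{align*}
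We also put $\fZ^k=\{u\in V^k:\dw u=0\}$ and $\fB^k=\dw V^{k-1}$.
\end{defn}

The space $W^k$ is closed in $L^p$, and $\dw$ is a closed operator on $V^k$. By \eqref{eq:intertwine}, it maps $V^k$ into $V^{k+1}$. So we have the \textbf{nonlocal half-ball de Rham complex}
\[
0\longrightarrow V^0\xrightarrow{\ \dw\ }V^1\xrightarrow{\ \dw\ }\cdots\xrightarrow{\ \dw\ }V^n\longrightarrow0 .
\]
In type I with $p=2$, the space $V^0$ is the energy space $\mathcal S_w^\nu(\Om)$ of \cite{HT}. In type II, $W^n=L^p(\Om)$, and vector fields in $W^{n-1}$ are those for which $A^Tu$ vanishes outside $\overline\Om$.

The next proposition says that both types differ from the usual volume constraint only by a boundary layer.

\begin{prop}\label{prop:layer}
Let $r>0$.
\begin{enumerate}
\item In type I, $W^k\subset L^p(\Om_{4n\del};\Lambda^k)$, and every $u\in L^p(\Om_{-r};\Lambda^k)$ satisfies
\[
\dist(u,W^k)\le Ce^{-cr/\del}\|u\| .
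\]
\item In type II, $W^k\supset L^p(\Om_{-4n\del};\Lambda^k)$, and every $u\in W^k$ satisfies
\[
\|u\|_{L^p(\R^n\setminus\Om_r)}\le Ce^{-cr/\del}\|u\| .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The inclusions follow from the horizons of $T_k$ and $T_k^{-1}$. For the estimates we may assume $r>10n\del$. Let $j$ be the largest integer with $10nj\del<r$. In type I, the operator $T_k^{-1}(I-E^j)=F_j(\det A)(\Lambda^kA)^{-1}$ has horizon $10nj\del$. Hence $u-E^ju\in W^k$. In type II, $u-E^ju=F_j(\Lambda^kA)T_k^{-1}u$ vanishes outside $\Om_r$. In both cases, Theorem \ref{thm:factor}(4) gives the result.
\end{proof}

By Theorem \ref{thm:obstruction}(1) and Theorem \ref{thm:deRham} below, neither error term can be removed.

\subsection{Regularization and density}
The following lemma is a version at scale $t$ of the homotopy formula in \cite{CM}. It is built from inward mollifiers in the spirit of \cite{EG}.

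\begin{lem}\label{lem:homotopy}
For $0<t\le1$ there are operators $K_t$ and $R_t$ on tempered forms, of degrees $0$ and $-1$, that preserve the class of forms supported in $\overline\Om$ and satisfy
\[
I-K_t=\dd R_t+R_t\dd,\qquad \dd K_t=K_t\dd .
\]
For every weight $\omega$ and $0\le j\le2n$,
\begin{gather*}
\|R_tv\|_{\omega\jb{t\xi}}\le Ct\|v\|_\omega,\qquad
\|K_tv\|_{\omega\jb{t\xi}^{2n}}\le C\|v\|_\omega,\\
\|(I-K_t)v\|_\omega\le Ct^j\|v\|_{\omega\jb\xi^j}.
\end{gather*}
\end{lem}

\begin{proof}
Since $\Om$ is Lipschitz, there are a finite smooth partition of unity $\{\chi_l\}$ on $\R^n$, open cones $\Gamma_l$, and $r_0>0$ with
\[
(\overline\Om\cap\supp\chi_l)+(\Gamma_l\cap B_{r_0})\subset\Om .
\]
We may take $1-\chi_0$ and all the other $\chi_l$ compactly supported. Choose $\rho_l\in C_c^\infty(\Gamma_l\cap B_{r_0})$ with integral $1$, and put $\rho_{l,t}=t^{-n}\rho_l(\cdot/t)$. With $\iota_z$ denoting contraction by $z$, let
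\[
R_{l,t}v(x)=\int\int_0^1\rho_{l,t}(z)\,\iota_zv(x-sz)\,ds\,dz .
\]
Cartan's formula $\dd\iota_z+\iota_z\dd=z\cdot\nabla$ gives $(\dd R_{l,t}+R_{l,t}\dd)v=v-\rho_{l,t}*v$. The symbol of $R_{l,t}$ is contraction by $t\,k_l(t\xi)$, where
\[
k_l(\xi)=\int_0^1\widehat{z\rho_l}(s\xi)\,ds,\qquad |\partial^\alpha k_l|\le C_\alpha\jb\xi^{-1-|\alpha|}.
\]
Define $Rv=\sum_lR_{l,t}(\chi_lv)$ and $K=I-\dd R-R\dd$. Then $K$ commutes with $\dd$, and
\[
Kv=\sum_l\big(\rho_{l,t}*(\chi_lv)+R_{l,t}(\dd\chi_l\wedge v)\big).
\]
So $R$ and $K$ preserve support in $\overline\Om$. They map $H^\omega$ to $H^{\omega\jb{t\xi}}$ with norms at most $Ct$ and $C$, respectively. Hence $I-K=\dd R+R\dd$ maps $H^{\omega\jb\xi}$ to $H^\omega$ with norm at most $Ct$.

Finally, put $K_t=I-(I-K^{2n})^{2n}$. As polynomials in $K$, the operator $K_t$ is divisible by $K^{2n}$, and $I-K_t$ is divisible by $(I-K)^{2n}$. Write $I-K_t=(I-K)\,q(K)$ and take $R_t=R\,q(K)$. All assertions follow.
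\end{proof}

\begin{prop}\label{prop:density}
The space $T_kC_c^\infty(\Om;\Lambda^k)$ is dense in $W^k$, and it is dense in $V^k$ for the graph norm.
\end{prop}

\begin{proof}
Let $v=T_k^{-1}u$. The forms $v_t=\sum_l\rho_{l,t}*(\chi_lv)$ lie in $C_c^\infty(\Om;\Lambda^k)$ and tend to $v$ in $H^{\omega_k}$. If $u\in V^k$, then
\[
\dd v_t=\sum_l\rho_{l,t}*(\chi_l\,\dd v+\dd\chi_l\wedge v)\longrightarrow\dd v\quad\text{in }H^{\omega_{k+1}},
\]
because $\omega_{k+1}\le C\omega_k$ and $\sum_l\dd\chi_l=0$.
\end{proof}

\section{Nonlocal de Rham theorem}\label{sec:deRham}

We can now state our main result. Let $b_j(\Om)$ denote the $j$-th Betti number.

\begin{thm}[de Rham theorem and Poincar\'e inequalities]\label{thm:deRham}
Let $\Om$ be a bounded Lipschitz domain, let $1<p<\infty$, and let $w$ satisfy \eqref{eq:kernel}. For the complex of either type and $0\le k\le n$, the following hold.
\begin{enumerate}
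\item $\fB^k$ is closed in $L^p$, and $\dim(\fZ^k/\fB^k)=b_{n-k}(\Om)$.
\item There is a space $\mathcal N^k$ of smooth forms supported in $\overline\Om$, depending only on $\Om$, such that $\fZ^k=\fB^k\oplus T_k\mathcal N^k$. Every $u\in\fZ^k$ can be written as $u=\dw a+T_k\eta$ with $a\in V^{k-1}$, $\eta\in\mathcal N^k$ and
\[
\|a\|+\|\G a\|+\|\eta\|\le C\|u\| .
\]
\item Every $u\in V^k$ satisfies
\[
\inf_{z\in\fZ^k}\big(\|u-z\|+\|\G(u-z)\|\big)\le C\|\dw u\| .
\]
\end{enumerate}
The constant $C$ depends only on $\Om$ and $p$.
\end{thm}

We use the following form of the local theorem. Let $W^{s,p}_{\overline\Om}$ denote the forms in $W^{s,p}(\R^n)$ supported in $\overline\Om$.

\begin{lem}[Theorem 1.1 in \cite{CM}]\label{lem:CM}
There are finite-dimensional spaces $\mathcal N^k$ of smooth $k$-forms supported in $\overline\Om$ such that, for every integer $s$ and $1<p<\infty$,
\[
\{v\in W^{s,p}_{\overline\Om}(\Lambda^k):\dd v=0\}=\dd W^{s+1,p}_{\overline\Om}(\Lambda^{k-1})\oplus\mathcal N^k .
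\]
\end{lem}

The spaces $\mathcal N^k$ represent the cohomology of $\Om$ with compact supports, so $\dim\mathcal N^k=b_{n-k}(\Om)$; see also \cite{MMM}. By the open mapping theorem, both components of the decomposition can be chosen with norm bounds.

\begin{proof}[Proof of Theorem \ref{thm:deRham}]
For $u\in\fZ^k$, the form $v=T_k^{-1}u$ is closed and supported in $\overline\Om$. Lemma \ref{lem:homotopy} with $t=1$ gives $v=\dd R_1v+K_1v$. Since $c\jb\xi^{-n}\le\omega_k\le C\jb\xi^n$, it also gives
\[
\|R_1v\|_{\omega_k\jb\xi}+\|K_1v\|_{W^{n,p}}\le C\|v\|_{\omega_k}\le C\|u\| .
\]
Apply Lemma \ref{lem:CM} with $s=n$ to the closed form $K_1v$. We get $K_1v=\dd\alpha'+\eta$, with $\alpha'$ supported in $\overline\Om$ and $\|\alpha'\|_{W^{n+1,p}}+\|\eta\|\le C\|u\|$.

Put $\alpha=R_1v+\alpha'$ and $a=T_{k-1}\alpha$. Then $u=\dw a+T_k\eta$ and $\|\alpha\|_{\omega_k\jb\xi}\le C\|u\|$. We have $\omega_{k-1}=\omega_k/Q\le C\omega_k\jb\xi$ and $\G=A\nabla$. Theorem \ref{thm:factor}(3) therefore yields
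\[
\|a\|+\|\G a\|\le C\|\alpha\|_{\omega_k\jb\xi}\le C\|u\| .
\]

The sum in (2) is direct. Indeed, if $T_k\eta=\dw a$ with $a\in V^{k-1}$, then $\eta=\dd T_{k-1}^{-1}a\in\dd W^{-n,p}_{\overline\Om}$. So $\eta=0$ by Lemma \ref{lem:CM} with $s=-n-1$. This proves (2).

The space $\fB^k$ is the kernel of the bounded map $u\mapsto\eta$ on the closed space $\fZ^k$, and (1) follows. For (3), apply (2) to $\dw u\in\fB^{k+1}$. Then $\eta=0$, and we take $z=u-a$.
\end{proof}

\begin{rem}
Since $\fZ^0=\{0\}$, the case $k=0$ reads $\|u\|\le C\|\G u\|$. For kernels of finite horizon, this answers the questions in \cite{HT} on the range $1<p<\infty$ and on the constant.
\end{rem}

\section{Finite element subcomplexes and the local limit}\label{sec:limit}

In this section $p=2$, and a space without a degree is the direct sum over all degrees. By Theorem \ref{thm:deRham} and Proposition \ref{prop:density}, $(W,\dw)$ is a closed Hilbert complex in the sense of \cite{AFW}. It therefore has the orthogonal Hodge decomposition
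\begin{equation}\label{eq:hodge}
W^k=\fB^k\oplus\fH^k\oplus\operatorname{ran}\dw^*,\qquad \fH^k=\fZ^k\ominus\fB^k,\qquad \dim\fH^k=b_{n-k}(\Om).
\end{equation}

Let $P_X$ denote the orthogonal projection of $L^2(\R^n;\Lambda)$ onto a closed subspace $X$. For $f\in L^2(\R^n;\Lambda)$, define $Sf$ as the unique $u\in V$ with $u\perp\fZ$ and $\dw u=P_{\fB}f$. Then $\|S\|\le C$. The solution operator of the Hodge Laplacian $\dw\dw^*+\dw^*\dw$ is $SS^*+S^*S$.

The subscript ``loc'' marks the same objects for the classical complex with vanishing tangential trace,
\[
V_\loc=\{v\in L^2(\Om;\Lambda):\dd v\in L^2(\R^n;\Lambda)\}.
\]

When discussing finite elements, we assume that $\Om$ is a polyhedron with a shape-regular, quasi-uniform family of triangulations. We let $\Lambda_h\subset V_\loc$ be one of the piecewise polynomial complexes of \cite{AFW}, of fixed degree and with vanishing trace. Its cohomology has dimensions $b_{n-k}(\Om)$. By \cite{CW}, there are uniformly bounded projections $\pi^0:L^2(\Om;\Lambda)\to\Lambda_h$ that commute with $\dd$ and satisfy $\|v-\pi^0v\|\le Ch\|v\|_{H^1}$ for $v\in H^1_0(\Om;\Lambda)$. Constants may now depend on the mesh family and the polynomial degree as well.

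With the operators of type I, put
\[
V_h^k=T_k\Lambda_h^k\subset V^k .
\]
This is a subcomplex isomorphic to $\Lambda_h$. Its basis functions are supported within $4n\del$ of the classical ones. For Whitney forms, the matrix of $\dw$ is exactly the incidence matrix of the mesh. Define $\fH_h$ and $S_h$ from $V_h$ as above.

\begin{thm}[Bounded cochain projections]\label{thm:proj}
There is $h_0>0$, independent of $w$, $\nu$ and $\del$, such that for $h\le h_0$ there are projections $\pi_h:W^k\to V_h^k$ with $\|\pi_h\|\le C$ and $\dw\pi_h=\pi_h\dw$ on $V^k$.
\end{thm}

\begin{thm}[Convergence in norm]\label{thm:limit}
For the complex of either type,
\[
\|S-S_\loc\|+\|P_{\fH}-P_{\fH_\loc}\|\le C\del^{1/2}.
\]
For the finite element complex and $h\le h_0$,
\[
\|S_h-S_\loc\|+\|P_{\fH_h}-P_{\fH_\loc}\|\le C(\del+h)^{1/2}.
\]
These are operator norms on $L^2(\R^n;\Lambda)$.
\end{thm}

Theorem \ref{thm:proj} is the hypothesis of the stability theory in \cite[Section 3]{AFW}, which thus applies uniformly in $w$, $\del$ and $h$.

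Both proofs use the norm
\[
[v]=\|v\|+\sup_{z\ne0}|z|^{-1/2}\|v(\cdot+z)-v\| .
\]
Let $L$ be a linear map into a normed space, and let $0<t\le1$. Splitting $v$ into its mollification at scale $t$ and a remainder shows that
\begin{equation}\label{eq:interp}
\|L\|_{L^2\to\cdot}\le C\ \text{ and }\ \|L\|_{H^1\to\cdot}\le Ct\quad\Longrightarrow\quad\|Lv\|\le Ct^{1/2}[v].
\end{equation}
Scaling on each simplex gives $[y]\le Ch^{-1/2}\|y\|$ for $y\in\Lambda_h$.

Let $Y=V_\loc\cap\operatorname{dom}\dd^*$, with norm $\|v\|_Y=\|v\|+\|\dd v\|+\|\dd^*v\|_{L^2(\Om)}$. The next lemma is deduced from known results in the appendix.

\begin{lem}\label{lem:regularity}
Every $v\in Y$ satisfies $[v]\le C\|v\|_Y$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
By \eqref{eq:intertwine}, it suffices to find a cochain projection $\pi$ onto $\Lambda_h$ with $\|\pi v\|_{Q^k}\le C\|v\|_{Q^k}$ for $k$-forms $v$ supported in $\overline\Om$. We then take $\pi_h=T\pi T^{-1}$.

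Let $q$ be the value of $Q$ on the sphere $|\xi|=1/h$. From the definition of $Q$,
\[
c\,q\jb{h\xi}^{-1}\le Q(\xi)\le Cq\big(1+(h\jb\xi)^{-1}\big).
\]
With $\|v\|_*=\|v\|+h^{-n}\|v\|_{H^{-n}}$, it follows that
\begin{equation}\label{eq:sandwich}
c\,q^k\|v\|_{\jb{h\xi}^{-n}}\le\|v\|_{Q^k}\le Cq^k\|v\|_* .
\end{equation}

\textbf{Step I: accuracy in negative norms.} Let $t=Lh\le1$ and $e=(I-\pi^0)K_t$ on $L^2(\Om;\Lambda)$. Since $K_tv\in H^1_0$ and $\|K_tv\|_{H^1}\le Ct^{-1}\|v\|$, we have $\|e\|\le C/L$. Fix $L\ge1$ so that $\|e\|\le1/2$, and put $h_0=1/L$. Define the cochain maps
\[
\pi'=\pi^0K_t(I-e)^{-1},\qquad \pi''=\pi^0+\pi'(I-\pi^0).
\]
Then $\pi''$ is a projection onto $\Lambda_h$, and
\[
I-\pi''=(I-K_t)(I-e)^{-1}(I-\pi^0).
\]
Lemma \ref{lem:homotopy} gives $\|(I-\pi'')v\|_*\le C\|v\|$.

\textbf{Step II: extension to distributions.} Let $s=\epsilon h$ and $U=\pi''K_s$. For $y\in\Lambda_h$, \eqref{eq:interp} gives
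\[
\|y-Uy\|=\|\pi''(I-K_s)y\|\le Cs^{1/2}[y]\le C\epsilon^{1/2}\|y\| .
\]
Fix $\epsilon\le1$ so that the last factor is at most $1/2$. Then $\pi=(U|_{\Lambda_h})^{-1}U$ is a cochain projection onto $\Lambda_h$.

Let $y=\pi v$. By Lemma \ref{lem:homotopy} and \eqref{eq:sandwich},
\[
q^k\|y\|\le Cq^k\|K_sv\|\le C\|v\|_{Q^k}.
\]
Since $Uy=Uv$, we can write
\[
y=K_sv-(I-\pi'')K_sv+(I-K_s)y+(I-\pi'')K_sy .
\]
The first term has $Q^k$-norm at most $C\|v\|_{Q^k}$. The other three have $*$-norm at most $C(\|K_sv\|+\|y\|)$. Using \eqref{eq:sandwich} again, we get $\|y\|_{Q^k}\le C\|v\|_{Q^k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\textbf{Step I: comparison maps.} Put $\varepsilon=\del^{1/2}$ and
\[
J=TK_\del,\qquad \Pi=K_\del T^{-1}.
\]
By Theorem \ref{thm:factor}(2) and \eqref{eq:Q},
\[
|T^{\pm1}(\xi)-I|\le C\min(1,\del|\xi|)\jb{\del\xi}^n .
\]
By duality, $K_\del^*$ satisfies the same norm estimates as $K_\del$. Hence $J-I$ and $\Pi^*-I$ are bounded on $L^2(\R^n;\Lambda)$, and they have norm at most $C\del$ from $H^1$ to $L^2$. The maps $J:V_\loc\to V$ and $\Pi:V\to V_\loc$ are cochain maps. By \eqref{eq:interp} and Lemma \ref{lem:regularity},
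\begin{equation}\label{eq:near}
\|Jv-v\|+\|\Pi^*v-v\|\le C\varepsilon\|v\|_Y\qquad(v\in Y).
\end{equation}
For $g\in\fB$, put $a=TR_\del(I+K_\del)T^{-1}g$. Since $\omega_{k-1}\le C\omega_k\jb{\del\xi}$, Lemma \ref{lem:homotopy} gives
\begin{equation}\label{eq:homot}
g=J\Pi g+\dw a,\qquad a\in V,\qquad \|a\|\le C\del\|g\| .
\end{equation}

\textbf{Step II: the estimate.} Let $v\in Y$ with $v\perp\fZ_\loc$. For $z\in\fZ$ we have $\Pi z\in\fZ_\loc$, so $(v,z)=(v-\Pi^*v,z)$. Thus $\|P_{\fZ}v\|\le C\varepsilon\|v\|_Y$. In the same way, $v\in Y$ and $v\perp\fB_\loc$ imply $\|P_{\fB}v\|\le C\varepsilon\|v\|_Y$.

Given $f$, let $g=P_{\fB}f$ and $v=S_\loc\Pi g$. Then $v\perp\fZ_\loc$, $\dd^*v=0$ and $\dd v=\Pi g$, so $\|v\|_Y\le C\|f\|$. By \eqref{eq:homot}, $g=\dw(Jv+a)$. Therefore
\[
Sf-v=(I-P_{\fZ})(Jv-v+a)-P_{\fZ}v ,
\]
which shows that $\|S-S_\loc\Pi P_{\fB}\|\le C\varepsilon$.

Next let $y=S_\loc^*f$. Then $y\in\fB_\loc\cap Y$ and $\|y\|_Y\le C\|f\|$. Since $Jy\in\fB$,
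\[
\|P_{\fB}\Pi^*y-y\|\le\|\Pi^*y-y\|+\|Jy-y\|\le C\varepsilon\|f\| .
\]
Taking adjoints gives $\|S_\loc\Pi P_{\fB}-S_\loc\|\le C\varepsilon$, and hence $\|S-S_\loc\|\le C\varepsilon$.

Finally, let $v\in\fH_\loc$. Then $Jv\in\fZ$, so $Jv-P_{\fB}Jv\in\fH$. Consequently
\[
\dist(v,\fH)\le2\|Jv-v\|+\|P_{\fB}v\|\le C\varepsilon\|v\| .
\]
As $\fH$ and $\fH_\loc$ have the same finite dimension, $\|P_{\fH}-P_{\fH_\loc}\|\le C\varepsilon$.

\textbf{Step III: finite elements.} Replace $V$, $J$ and $a$ by $V_h$, $\pi_hJ$ and $\pi_ha$. Then \eqref{eq:homot} holds for $g\in\dw V_h$. In type I, $T$ is bounded on $L^2$, so for $v\in Y$
\[
\|\pi_hJv-Jv\|\le C\|Jv-T\pi^0v\|\le C\|K_\del v-v\|+C\|v-\pi^0v\| .
\]
We apply \eqref{eq:interp} to $I-K_\del$, to $I-K_h$, and to $hK_h$ with values in $H^1$. This gives $\|K_\del v-v\|\le C\del^{1/2}[v]$ and
\[
\|v-\pi^0v\|\le C\|v-K_hv\|+Ch\|K_hv\|_{H^1}\le Ch^{1/2}[v].
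\]
So \eqref{eq:near} holds with $\varepsilon=(\del+h)^{1/2}$, and Step II applies without change.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Nonlocal Helmholtz decomposition and Maxwell eigenvalues}
Let $n=3$ and $p=2$. In degree one, \eqref{eq:hodge} splits every $u\in W^1$ orthogonally as
\[
u=\G\varphi+\eta+\dw^*v,\qquad \varphi\in V^0,\qquad\eta\in\fH^1,
\]
with potentials bounded by $C\|u\|$. The dimension of $\fH^1$ is $b_2(\Om)$, the number of cavities of $\Om$. In type II, test fields supported in $\Om_{-4n\del}$ belong to $V^1$. Hence, on that set, $\dw^*v=\mathcal C_w^{-\nu}v$ and $\mathcal D_w^{-\nu}\eta=0$.

Consider the eigenvalue problem
\begin{equation}\label{eq:maxwell}
u\in V^1,\qquad (\Cu u,\Cu v)=\kappa\,(u,v)\quad\text{for all }v\in V^1 .
\end{equation}
Its local counterpart is the Maxwell problem for a perfect conductor, with positive eigenvalues $\kappa_1\le\kappa_2\le\cdots$.

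\begin{coro}
Let $L>0$ be different from every $\kappa_j$, and let $\del$ be small, depending only on $L$ and $\Om$. Then the spectrum of \eqref{eq:maxwell} in $(0,L)$ consists of as many eigenvalues as there are $\kappa_j<L$, counted with multiplicity. The $j$-th of them differs from $\kappa_j$ by at most $C_L\del^{1/2}$. The same holds on $V_h^1$, with $\del+h$ in place of $\del$.
\end{coro}

\begin{proof}
On $W^1\ominus\fZ^1$, the operator in \eqref{eq:maxwell} is the inverse of $SS^*$. The operator $S_\loc S_\loc^*$ is compact by Lemma \ref{lem:regularity}. The result follows from Theorem \ref{thm:limit} and the min-max principle.
\end{proof}

By contrast, under the usual volume constraint with an integrable kernel, Theorem \ref{thm:obstruction}(2) shows that the positive spectrum accumulates at $0$ for every $\del$.

\subsection{Nonlocal Stokes system}
We use type II and identify $(n-1)$-forms with vector fields. Let
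\[
\mathcal U=\{u\in L^p(\R^n;\R^n):\ A^Tu=0\text{ outside }\overline\Om,\ \ \G u\in L^p\},
\]
and let $L^p_0(\Om)$ be the functions in $L^p(\Om)$ with mean zero.

\begin{coro}\label{cor:stokes}
For every $f\in L^p_0(\Om)$ there is $a\in\mathcal U$ with $\Dv a=f$ in $\R^n$ and $\|a\|+\|\G a\|\le C\|f\|$. For $p=2$ and $g\in L^2(\R^n;\R^n)$, there is a unique pair $(u,q)\in\mathcal U\times L^2_0(\Om)$ with
\[
(\G u,\G v)-(q,\Dv v)=(g,v)\quad\text{for all }v\in\mathcal U,\qquad \Dv u=0 .
\]
It satisfies $\|u\|+\|\G u\|+\|q\|\le C\|g\|$.
\end{coro}

\begin{proof}
We have $\Dv a=\operatorname{div}(A^Ta)$, so $\fB^n\subset L^p_0(\Om)$. Both spaces have codimension $b_0(\Om)=1$ in $W^n=L^p(\Om)$, so they coincide. The first claim is now Theorem \ref{thm:deRham}(2).

For $u\in\mathcal U$, the field $(\det A)u$ is supported in $\Om_{4n}$. So each component of $u$ lies in the space $V^0$ of type II for a fixed ball containing $\Om_{4n}$. Hence $\|u\|\le C\|\G u\|$. Also $\|\Dv u\|\le C\|\G u\|$. Together with the inf-sup condition given by the first claim, these are the hypotheses of Brezzi's theorem on saddle point problems.
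\end{proof}

\subsection{A Poincar\'e inequality of Neumann type}
Duality gives an inequality that involves no boundary condition and no reference to $A$. Let $u_\Om$ denote the mean of $u$ over $\Om$.

\begin{coro}
If $u\in L^p(\R^n)$ and $\G u\in L^p(\R^n;\R^n)$, then
\[
\|u-u_\Om\|_{L^p(\Om)}\le C\big\|e^{-c\dist(\cdot,\Om)/\del}\,\G u\big\| .
\]
\end{coro}

\begin{proof}
Let $f\in L^{p'}_0(\Om)$. Corollary \ref{cor:stokes}, applied with $p'$ and $-\nu$, gives $a$ with $\mathcal D_w^{-\nu}a=f$. Summing Proposition \ref{prop:layer}(2) over shells of width $\del$ yields
\[
\|e^{c\dist(\cdot,\Om)/\del}a\|_{L^{p'}}\le C\|f\|_{L^{p'}}
\]
for a small $c>0$. By mollification, $\int uf=-\int a\cdot\G u$. Apply H\"older's inequality and take the supremum over $f$.
\end{proof}

The weight cannot be replaced by one of compact support. Indeed, $\G$ annihilates the nonconstant functions $\Re e^{i\zeta_j\nu\cdot x}$ with $\zeta_j\ne0$ from the proof of Theorem \ref{thm:obstruction}, and these can be cut off far from $\Om$.

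\section{Conclusion}\label{sec:conclusion}

With the boundary conditions of Definition \ref{def:spaces}, the half-ball operators have a de Rham and Hodge theory on every bounded Lipschitz domain. The estimates are uniform over all kernels of finite horizon, and the theory is compatible with both the local limit and finite element exterior calculus. The price is a boundary layer that decays exponentially at the scale $\del$, and Theorem \ref{thm:obstruction} shows that some such layer is unavoidable.

Several questions remain. The factor $A$ is explicit but not unique, and the spaces depend on it through the boundary layer. It would be useful to know which choice is best for computation. We have not shown that the exponent $1/2$ in Theorem \ref{thm:limit} is optimal, and eigenvalues may converge faster. Kernels of infinite range, the endpoints $p=1,\infty$, mixed boundary conditions and graded meshes are not treated here.

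\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
The argument follows the method of \cite{DR}. Put $\psi=|\xi|Q$. It satisfies $|\xi|^{|\alpha|}|\partial^\alpha\psi^{-1}|\le C_\alpha\psi^{-1}$. Let $\zeta_0\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and let $\zeta=\zeta_0-\zeta_0(2\,\cdot)$. For $N\ge1$, formula \eqref{eq:lambda} gives $\lambda/\psi=a'+\sum_{j>N}a_j$, where
\begin{align*}
a'(\xi)&=\frac1{\psi(\xi)}\int g_N(r\xi)\,\frac{d\mu(r)}r,\qquad g_N=\zeta_0(2^{-N}\cdot)\,\sigma-\sigma(0),\\
a_j(\xi)&=\frac1{\psi(\xi)}\int\sigma(r\xi)\,\zeta(2^{-j}r\xi)\,\frac{d\mu(r)}r .
\end{align*}
The function $g_N$ is smooth, vanishes at $0$, and is constant near infinity. So $|\xi|^{|\alpha|}|\partial^\alpha g_N|\le C_N\min(1,|\xi|)$ for $|\alpha|\le n$. By \eqref{eq:Q}, $\|a'\|_{\mathrm{Mik}}\le C_N$. It remains to show that $\|a_j\|_{M_p}$ decays geometrically.

In the integral defining $a_j$ we have $r|\xi|\ge2^{j-1}$. Lemma \ref{lem:symbol} and \eqref{eq:Q} therefore give $\|a_j\|_\infty\le C2^{-j/2}$.

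Next, for $l\in\mathbb Z$ let $\psi_l$ be the value of $\psi$ on $|\xi|=2^l$. Then
\[
a_j(2^l\xi)\,\zeta(\xi)=\int_{1/4\le2^{l-j}r\le4}\sigma(2^lr\xi)\,
\Big\{\zeta(\xi)\,\zeta(2^{l-j}r\xi)\frac{\psi_l}{\psi(2^l\xi)}\Big\}\frac{d\mu(r)}{r\,\psi_l}.
\]
The functions in braces form a bounded set in $C_c^\infty$. The measure has total mass at most $C$ on this range, by \eqref{eq:Q}. The factor $\sigma(2^lr\xi)$ is the transform of a measure of total variation at most $n$, supported in $\overline{B_{2^{j+2}}}$. Hence the kernel $k_{j,l}$ of the left side satisfies
\[
\|k_{j,l}\|_{L^1}+\|\nabla k_{j,l}\|_{L^1}\le C,\qquad \int|x|\,|k_{j,l}(x)|\,dx\le C2^j .
\]
Any finite sum $k=\sum_l2^{ln}k_{j,l}(2^l\cdot)$ therefore obeys H\"ormander's condition
\[
\int_{|x|>2|y|}|k(x-y)-k(x)|\,dx\le C\sum_l\min\Big(2^l|y|,\ 1,\ \frac{2^j}{2^l|y|}\Big)\le Cj .
\]
The symbols of these sums are uniformly bounded, and they converge pointwise to $a_j$ as the sums exhaust $\mathbb Z$. By the Calder\'on--Zygmund theorem, $\|a_j\|_{M_s}\le C_s\,j$ for all $1<s<\infty$. Interpolation with the $L^2$ bound gives $\|a_j\|_{M_p}\le Cj2^{-cj}$.
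\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regularity}]
We use two known results for bounded Lipschitz domains in dimension $n\ge3$. First, $\|v\|_{H^{1/2}(\Om)}\le C\|v\|_Y$ for $v\in Y$; see \cite[Theorem 11.2]{MMT}, and \cite{Co} for $n=3$. Second, the nontangential maximal function of a harmonic function $f$ has $L^2(\partial\Om)$ norm at most $C\|f\|_{H^{1/2}(\Om)}$; see \cite[Section 5]{JK}. The case $n=2$ of the lemma follows from the case $n=3$, applied to $v(x)\sin(\pi x_3)$ on $\Om\times(0,1)$.

In $\Om$ we have $\Delta v=-\dd\dd^*v-\dd^*\dd v\in H^{-1}(\Om)$. Let $v_1\in H^1_0(\Om;\Lambda)$ solve $\Delta v_1=\Delta v$. Then $\|v_1\|_{H^1}\le C\|v\|_Y$, and the components of $v-v_1$ are harmonic and bounded in $H^{1/2}(\Om)$ by $C\|v\|_Y$. Hardy's inequality for $v_1$ and the maximal estimate for $v-v_1$ give
\[
\|v\|_{L^2(\Om\setminus\Om_{-t})}\le Ct^{1/2}\|v\|_Y\qquad(t>0).
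\]
Let $\tilde v\in H^{1/2}(\R^n)$ be a bounded extension of $v|_\Om$. For $|z|=t$,
\[
\|v(\cdot+z)-v\|\le\|\tilde v(\cdot+z)-\tilde v\|+2\|v\|_{L^2(\Om\setminus\Om_{-2t})}\le Ct^{1/2}\|v\|_Y .\qedhere
\]
\end{proof}

\end{document}
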